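\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On isolated lines of zeros of linear combinations of Euler products for $\sigma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Righetti has shown that a linear combination of orthogonal Euler products has no isolated vertical line containing zeros in the half-plane $\sigma>1$, so that the real parts of its zeros there are dense in a union of intervals. In this paper we give a short proof of this theorem, based on Kronecker's theorem, the argument principle and the maximum principle. The proof treats any number of summands at once and needs no pointwise bound on the coefficients. Moreover, orthogonality is weakened to the condition that one of the Euler products differs from each of the others at infinitely many primes.
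\end{abstract}

\maketitle

\section{Introduction}

Let $L(s)$, $s=\sigma+it$, be a Dirichlet series which converges absolutely for $\sigma>1$ and is not identically zero. We write $R(L)$ for the closure in $(1,\infty)$ of the set of real parts of its zeros in this half-plane. The first non-zero term of the series dominates for large $\sigma$, so $R(L)$ is bounded. When $R(L)$ is not empty we denote its maximum by $\sigma^*(L)$.

For an Euler product such as $\zeta(s)$ the set $R(L)$ is empty. Linear combinations of Euler products behave differently, as was discovered by Davenport and Heilbronn \cite{DH} and established in increasing generality by Saias and Weingartner \cite{SW}, Booker and Thorne \cite{BT}, and Righetti \cite{R1}. For certain Epstein zeta functions Bombieri and Mueller \cite{BM} found that $R(L)$ is the whole interval $(1,\sigma^*(L)]$, and Bombieri and Ghosh \cite[p.~230]{BG} suggested that this might be the rule. Righetti \cite{R2} gave counterexamples, and proved as his main result that $R(L)$, although it may have gaps, has no isolated points.

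Precisely, we call $\sigma=\beta$, with $\beta>1$, an \emph{isolated vertical line containing zeros} if $L(s)$ vanishes somewhere on this line but nowhere in $0<|\sigma-\beta|<\delta$, for some $\delta>0$. This is the same as saying that $\beta$ is an isolated point of $R(L)$. The axioms used in \cite{R2} for a function $F(s)$ are:
\begin{enumerate}[(I)]
\item\label{DS} $F(s)=\sum_{n\geq1}a_F(n)n^{-s}$, with absolute convergence for $\sigma>1$;
\item\label{EP} $\log F(s)=\sum_p\sum_{k\geq1}b_F(p^k)p^{-ks}$, with absolute convergence for $\sigma>1$, where $b_F(p^k)\ll p^{k\theta}$ for some $\theta<\frac12$;
\item\label{RC} $a_F(n)\ll_\varepsilon n^\varepsilon$ for all $\varepsilon>0$.
\end{enumerate}
Functions $F_1(s),\ldots,F_N(s)$ satisfying \ref{DS} are called \emph{orthogonal} if
\begin{equation}\label{eq:orth}
\sum_{p\leq x}\frac{a_{F_i}(p)\overline{a_{F_j}(p)}}{p}=(m_{i,j}+o(1))\log\log x,\qquad x\to\infty,
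\end{equation}
where $(m_{i,j})$ is a diagonal matrix with positive diagonal entries. The two main theorems of \cite{R2}, one for $N=2$ and one for $N\geq3$, may be stated together as follows.

\begin{theorem}[Righetti]\label{thm:righetti}
Let $N\geq2$ and $L(s)=\sum_{j=1}^Nc_jF_j(s)-c$, where $c_j\in\C\setminus\{0\}$, $c\in\C$, and the $F_j(s)$ are orthogonal and satisfy \ref{DS} and \ref{EP}. Assume that $c=0$ if $N=2$, and that every $F_j(s)$ satisfies \ref{RC} if $N\geq3$. Then no line $\sigma=\beta>1$ is an isolated vertical line containing zeros of $L(s)$.
\end{theorem}

The proof in \cite{R2} builds on the value distribution theory of Jessen and Wintner \cite{JW}, Jessen and Tornehave \cite{JT}, Borchsenius and Jessen \cite{BJ}, and Lee \cite{Lee}. It passes through the convexity of the curves traced by the logarithms of the local factors, bounds for oscillatory integrals, and the smoothness of weighted limiting distributions on $\C^N$, in order to show that a Jensen function has a continuous second derivative. We know of no other proof. Isolated points of $R(L)$ have also been studied by Dubon, Mora, Sepulcre, \'Ubeda and Vidal \cite{DMSUV}, for simple zeros of the partial sums of $\zeta(s)$, and by Sepulcre and Vidal \cite{SV}, for almost periodic functions with rationally independent exponents. Neither setting includes Theorem \ref{thm:righetti}.

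In this paper we prove Theorem \ref{thm:righetti} without any value distribution theory. The natural hypothesis for our argument is expressed by the following notion, which comes from the work of Kaczorowski, Molteni and Perelli \cite{KMP} on linear independence. Multiplicative functions are always understood to take the value $1$ at $n=1$.

\begin{definition}
Two Dirichlet series $F(s)$ and $G(s)$ with multiplicative coefficients are \emph{equivalent} if, for all but finitely many primes $p$, we have $a_F(p^k)=a_G(p^k)$ for every $k\geq1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $N\geq2$, and let $F_1(s),\ldots,F_N(s)$ satisfy \ref{DS} and have multiplicative coefficients. Suppose that $F_1(s)$ is equivalent to none of $F_2(s),\ldots,F_N(s)$, and let $L(s)=\sum_{j=1}^Nc_jF_j(s)$ with $c_j\in\C$ and $c_1\neq0$. Then every zero of $L(s)$ lying on an isolated vertical line in $\sigma>1$ is a zero of $F_1(s)$.
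\end{theorem}

Righetti's theorem is a special case.

\begin{proof}[Proof of Theorem \ref{thm:righetti}]
Exponentiating the series in \ref{EP}, we see that each $F_j(s)$ has multiplicative coefficients and no zeros for $\sigma>1$. Put $F_{N+1}(s)=1$, which also has multiplicative coefficients, and $c_{N+1}=-c$. If $F_1(s)$ were equivalent to $F_j(s)$ for some $2\leq j\leq N+1$, then \eqref{eq:orth} would give
$$\sum_{p\leq x}\frac{|a_{F_1}(p)|^2}{p}=\sum_{p\leq x}\frac{a_{F_1}(p)\overline{a_{F_j}(p)}}{p}+O(1)=o(\log\log x),$$
the second sum being zero when $j=N+1$. This contradicts $m_{1,1}>0$. Hence Theorem \ref{thm:main} applies to $L(s)=\sum_{j=1}^{N+1}c_jF_j(s)$, and the result follows because $F_1(s)\neq0$ for $\sigma>1$.
\end{proof}

\begin{remark*}
Axiom \ref{RC}, the bound on $b_F(p^k)$, and the restriction $c=0$ for $N=2$ have not been used. Theorem \ref{thm:main} also covers non-orthogonal families, for instance $\zeta(s)$, $\zeta(s)^2$, $\zeta(2s)$. On the other hand, the non-equivalence cannot be omitted. This is shown by the example $(1-2^{-s})\zeta(s)-\frac34\zeta(s)$ of \cite{R2}, for which $R(L)=\{2\}$.
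\end{remark*}

The idea of the proof of Theorem \ref{thm:main} is the following. Let $\rho$ be a zero on an isolated line, and replace $p^{-s}$ by $zp^{-s}$ at all large primes $p$. The sum $\sum(w-\rho)^2$, taken over the zeros $w$ near $\rho$ of the new series, is holomorphic for $|z|<1$. For $|z|=1$ these zeros cannot leave the line, so every term of the sum is real and non-positive. The sum is then constant, equal to its value $0$ at $z=1$, and the zero does not move at all. This yields linear relations among the coefficients of the $F_j(s)$ which force $F_1(\rho)=0$.

To pass from the absence of isolated lines to density in intervals one needs the next fact, which in \cite{R2} is drawn from the theory of Jessen and Tornehave \cite{JT}. We give a direct proof, so that the density statements do not depend on that theory either.

\begin{proposition}\label{prop:finite}
Let $L(s)\not\equiv0$ satisfy \ref{DS} and let $\alpha>1$. Then only finitely many connected components of $R(L)$ meet $(\alpha,\infty)$.
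\end{proposition}

\begin{corollary}\label{cor:dense}
Let $L(s)$ be as in Theorem \ref{thm:righetti}, or as in Theorem \ref{thm:main} with $F_1(s)\neq0$ for $\sigma>1$. Then every point of $R(L)$ belongs to an interval of positive length in which the real parts of the zeros of $L(s)$ are dense. In particular, if $L(s)$ vanishes somewhere in $\sigma>1$, these real parts are dense in $[\sigma^*(L)-\eta,\sigma^*(L)]$ for some $\eta>0$.
\end{corollary}

\begin{proof}
We have $L(s)\not\equiv0$ by the remark at the end of Section \ref{sec:main}. The components of $R(L)$ are intervals or points, and are closed in $(1,\infty)$. By Proposition \ref{prop:finite}, a component reduced to a point would be an isolated point of $R(L)$, which Theorems \ref{thm:righetti} and \ref{thm:main} exclude. For the last assertion, take the component containing $\sigma^*(L)$.
\end{proof}

In general the intervals of Corollary \ref{cor:dense} do not fill $(1,\sigma^*(L)]$. For completeness we include Righetti's counterexamples in the following form, where linear independence replaces the determinant condition of \cite{R2}. The perturbation argument is his, and we only shorten it by a choice of basis.

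\begin{proposition}\label{prop:gaps}
Let $k\geq1$ and let $F_1(s),\ldots,F_{k+1}(s)$ be linearly independent functions satisfying \ref{DS}. Then they have a non-trivial linear combination $L(s)$ such that $R(L)\neq\emptyset$ and $(1,\sigma^*(L))\setminus R(L)$ has at least $k$ connected components.
\end{proposition}

The individual tools below are classical. Lemma \ref{lem:bohr} is a case of Bohr's equivalence theorem \cite{Bohr}; the description of $R(L)$ by twists is also the starting point of \cite{DMSUV} and \cite{SV}. The integral \eqref{eq:g} is the one in the usual proof of the Weierstrass preparation theorem. The last step of Section \ref{sec:main} is a version of the linear independence of non-equivalent multiplicative functions \cite{KMP}. Moving the twisting parameters into the unit disc is familiar from the link between real-rooted exponential sums and Lee--Yang polynomials (see Alon, Cohen and Vinzant \cite{ACV}), and it has recently been combined with the maximum principle in the study of the zeros of the Thue--Morse Dirichlet series \cite{TM}. The step that we have not found elsewhere is Proposition \ref{prop:rigid}. Our method does not recover the smoothness of the Jensen function, which \cite{R2} obtains along the way.

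The whole proof of Theorem \ref{thm:main} is contained in Sections \ref{sec:twists} and \ref{sec:main}. Propositions \ref{prop:finite} and \ref{prop:gaps}, which play no part in it, are proved in Section \ref{sec:strips}.

\section{Zeros of twisted Dirichlet series}\label{sec:twists}

In this section $L(s)=\sum_{n\geq1}a(n)n^{-s}$ is any function satisfying \ref{DS} which is not identically zero. Let $X$ be the set of completely multiplicative functions $\chi\colon\N\to\C$ with $|\chi(n)|=1$ for all $n$. For $\chi\in X$ we define the \emph{twist}
$$L_\chi(s)=\sum_{n=1}^\infty\frac{a(n)\chi(n)}{n^s},\qquad\sigma>1.$$

\begin{lemma}[Bohr]\label{lem:bohr}
If $\chi\in X$ and $L_\chi(w)=0$ with $\re w>1$, then $\re w\in R(L)$.
\end{lemma}

\begin{proof}
The numbers $\log p$ are linearly independent over $\mathbb{Q}$. By Kronecker's theorem there are therefore real numbers $t_k$ such that $|p^{-it_k}-\chi(p)|<1/k$ for all $p\leq k$. Then $n^{-it_k}\to\chi(n)$ for each $n$, and by absolute convergence $L(s+it_k)\to L_\chi(s)$ locally uniformly in $\sigma>1$. The limit is not identically zero, since it has a non-zero coefficient. By Hurwitz's theorem, for large $k$ the function $L(s+it_k)$ has a zero $w_k$, with $w_k\to w$. Hence $\re w=\lim\re(w_k+it_k)\in R(L)$.
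\end{proof}

We now show that a zero on an isolated line is unaffected by twisting the large primes.

\begin{proposition}\label{prop:rigid}
Let $\rho$ be a zero of $L(s)$ lying on an isolated vertical line in $\sigma>1$. Then there exists $P$ such that $L_\chi(\rho)=0$ for every $\chi\in X$ with $\chi(p)=1$ for all $p\leq P$.
\end{proposition}

\begin{proof}
Choose a closed disc $D$ centred at $\rho$ and contained in a half-plane $\sigma\geq\alpha>1$. We take it so small that $\rho$ is the only zero of $L(s)$ in $D$, and that $\re\rho$ is the only point of $R(L)$ in the projection of $D$ to the real axis. Then fix $P$ such that
\begin{equation}\label{eq:tail}
2\sum_{n>P}\frac{|a(n)|}{n^\alpha}<\min_{s\in\partial D}|L(s)|.
\end{equation}
Let $\Omega_P(n)$ be the number of prime factors of $n$ exceeding $P$, counted with multiplicity. For $\chi$ as in the statement and $|z|\leq1$ we put, with the convention $0^0=1$,
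$$f_\chi(s,z)=\sum_{n=1}^\infty\frac{a(n)\chi(n)z^{\Omega_P(n)}}{n^s}.$$
The terms with $n\leq P$ are those of $L(s)$, so \eqref{eq:tail} gives $|f_\chi(s,z)-L(s)|<|L(s)|$ for $s\in\partial D$. Thus $f_\chi(\cdot,z)$ has no zeros on $\partial D$ and, by Rouch\'e's theorem, at least one zero in $D$. By the residue theorem,
\begin{equation}\label{eq:g}
g_\chi(z):=\frac1{2\pi i}\int_{\partial D}(s-\rho)^2\,\frac{\partial_sf_\chi(s,z)}{f_\chi(s,z)}\,ds=\sum_w(w-\rho)^2,
\end{equation}
where $w$ runs over the zeros of $f_\chi(\cdot,z)$ in $D$, with multiplicity. The series for $f_\chi$ and $\partial_sf_\chi$ converge uniformly for $s\in D$ and $|z|\leq1$. The integral therefore shows that $g_\chi(z)$ is continuous for $|z|\leq1$ and holomorphic for $|z|<1$.

If $|z|=1$, the function $n\mapsto\chi(n)z^{\Omega_P(n)}$ belongs to $X$. By Lemma \ref{lem:bohr} and the choice of $D$, every $w$ in \eqref{eq:g} then satisfies $\re w=\re\rho$, whence
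\begin{equation}\label{eq:negative}
g_\chi(z)=-\sum_w|w-\rho|^2\qquad\text{for }|z|=1.
\end{equation}
In particular the harmonic function $\im g_\chi(z)$ vanishes on the unit circle. By the maximum principle it vanishes in the whole disc, and so $g_\chi(z)$ is constant.

All this applies also to the function $\mathbf1\in X$ which is identically $1$. Since $\chi(n)=1$ whenever $\Omega_P(n)=0$, we have $f_\chi(s,0)=f_{\mathbf1}(s,0)$. Therefore
$$g_\chi(1)=g_\chi(0)=g_{\mathbf1}(0)=g_{\mathbf1}(1)=0,$$
where the last equality holds because $f_{\mathbf1}(s,1)=L(s)$ vanishes in $D$ only at $\rho$. By \eqref{eq:negative}, every zero of $f_\chi(s,1)=L_\chi(s)$ in $D$ is equal to $\rho$, and we have seen that there is at least one.
\end{proof}

\section{Zeros of sums of Euler products}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $a_j(n)$ for $a_{F_j}(n)$. Let $\rho$ be a zero of $L(s)$ on an isolated vertical line, and let $P$ be given by Proposition \ref{prop:rigid}. By non-equivalence we can choose distinct primes $p_2,\ldots,p_N>P$, and a power $q_l$ of each $p_l$, such that
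\begin{equation}\label{eq:differ}
a_1(q_l)\neq a_l(q_l),\qquad l=2,\ldots,N.
\end{equation}
Let $Q=p_2\cdots p_N$, let $\mathcal M$ be the set of the integers $p_2^{k_2}\cdots p_N^{k_N}$ with all $k_l\geq0$, and put
$$y_j=c_j\sum_{(d,Q)=1}\frac{a_j(d)}{d^\rho},\qquad j=1,\ldots,N.$$
Every $n\geq1$ is uniquely a product $md$ with $m\in\mathcal M$ and $(d,Q)=1$. Hence, if $\chi\in X$ and $\chi(p)=1$ for all $p\nmid Q$, Proposition \ref{prop:rigid} and multiplicativity give
$$0=L_\chi(\rho)=\sum_{m\in\mathcal M}\frac{\chi(m)}{m^\rho}\sum_{j=1}^Ny_ja_j(m).$$
The values $\chi(p_2),\ldots,\chi(p_N)$ range freely over the unit circle. The right-hand side is an absolutely convergent Fourier series in these variables, in which distinct $m$ give distinct monomials. Its coefficients must vanish, that is,
\begin{equation}\label{eq:relation}
\sum_{j=1}^Ny_ja_j(m)=0\qquad\text{for every }m\in\mathcal M.
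\end{equation}

Now consider the product $\prod_{l=2}^N(a_j(q_l)-a_l(q_l))$, which is zero for $j=2,\ldots,N$. Since the $q_l$ are pairwise coprime, it expands as a finite sum $\sum_{m\in\mathcal M}\lambda_ma_j(m)$ with coefficients $\lambda_m$ independent of $j$. Multiplying by $y_j$, summing over $j$ and using \eqref{eq:relation}, we obtain
$$y_1\prod_{l=2}^N\big(a_1(q_l)-a_l(q_l)\big)=\sum_{m\in\mathcal M}\lambda_m\sum_{j=1}^Ny_ja_j(m)=0.$$
By \eqref{eq:differ} we have $y_1=0$. Thus $c_1F_1(\rho)=y_1\sum_{m\in\mathcal M}a_1(m)m^{-\rho}=0$, and $F_1(\rho)=0$.
\end{proof}

\begin{remark*}
The series $L(s)$ of Theorem \ref{thm:main} is never identically zero. Otherwise \eqref{eq:relation} would hold with $c_j$ in place of $y_j$, for any choice of the $q_l$ as in \eqref{eq:differ}, and the last step would give $c_1=0$.
\end{remark*}

\section{On the number of zero-free vertical strips}\label{sec:strips}

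It remains to prove the two complementary results stated in the introduction.

\subsection{Proof of Proposition \ref{prop:finite}}
The components of $R(L)$ are closed in $(1,\infty)$. It is therefore enough to show that finitely many of them contain the real parts of all the zeros with $\sigma>\alpha$. Suppose instead that there are zeros $\beta_k+i\gamma_k$, $k\geq1$, whose real parts $\beta_k>\alpha$ lie in pairwise distinct components. After passing to a diagonal subsequence, we may assume that $\beta_k\to\beta\in R(L)$ and that there is $\chi\in X$ with $p^{-i\gamma_k}\to\chi(p)$ for every prime $p$. Discarding at most one term, we may also assume that no $\beta_k$ lies in the component of $\beta$.

Write $p^{-i\gamma_k}=\chi(p)e^{i\theta_k(p)}$ with $-\pi<\theta_k(p)\leq\pi$, so that $\theta_k(p)\to0$ for every $p$. For $0\leq u\leq1$, let $L_{k,u}(s)$ be the twist of $L(s)$ by the element of $X$ with values $\chi(p)e^{iu\theta_k(p)}$ at the primes. Then
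$$L_{k,0}(s)=L_\chi(s)\qquad\text{and}\qquad L_{k,1}(s)=L(s+i\gamma_k).$$
Take a closed disc $D\subset\{\sigma>1\}$ centred at $\beta$ such that $L_\chi(s)\neq0$ on $D\setminus\{\beta\}$. By absolute convergence, $L_{k,u}(s)$ is continuous in $(s,u)$, and $L_{k,u}(s)\to L_\chi(s)$ uniformly on $D\times[0,1]$ as $k\to\infty$. We can thus fix $k$ so large that $\beta_k$ is interior to $D$ and no $L_{k,u}(s)$ vanishes on $\partial D$.

There is a point $x\notin R(L)$ strictly between $\beta$ and $\beta_k$. The line $\sigma=x$ cuts $D$ into two pieces, and we let $D'$ be the one containing $\beta_k$. By Lemma \ref{lem:bohr} no $L_{k,u}(s)$ vanishes on this line, so none vanishes on $\partial D'$. By the argument principle, the number of zeros of $L_{k,u}(s)$ in $D'$ does not depend on $u$. But this number is zero for $u=0$, since $\beta\notin D'$, and it is positive for $u=1$, since $L_{k,1}(\beta_k)=0$. This is a contradiction.\qed

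\subsection{Proof of Proposition \ref{prop:gaps}}
By Gaussian elimination, the span of the $F_j(s)$ has a basis $G_0(s),\ldots,G_k(s)$ such that the first non-zero term of $G_h(s)$ is $n_h^{-s}$, with $n_0>n_1>\cdots>n_k$. We show by induction on $h$ that the span of $G_0(s),\ldots,G_h(s)$ contains a function $L_h(s)\not\equiv0$ with the following property: there are numbers
\begin{equation}\label{eq:interlace}
1<x_1<\beta_1<\cdots<x_h<\beta_h
\end{equation}
such that each $\beta_l$ is the real part of a zero of $L_h(s)$, while $|L_h(s)|$ is bounded away from $0$ in a vertical strip around each line $\sigma=x_l$. The case $h=k$ gives the proposition.

We start with $L_0(s)=G_0(s)$. Given $L_h(s)$ with $h<k$, choose $x_{h+1}$ to the right of all the numbers in \eqref{eq:interlace}, and so large that the first non-zero term of $L_h(s)$ keeps $|L_h(s)|$ away from $0$ in a strip around $\sigma=x_{h+1}$. For large real $b>x_{h+1}$ put
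$$L_{h+1}(s)=L_h(s)-\frac{L_h(b)}{G_{h+1}(b)}\,G_{h+1}(s),$$
so that $L_{h+1}(b)=0$. Since $L_h(b)/G_{h+1}(b)\ll(n_{h+1}/n_h)^b$, as $b\to\infty$ we have $L_{h+1}(s)\to L_h(s)$ uniformly in every half-plane $\sigma\geq\alpha>1$. Hence, for $b$ large enough, $|L_{h+1}(s)|$ is bounded away from $0$ in strips around $x_1,\ldots,x_{h+1}$. By Hurwitz's theorem, for $b$ large enough $L_{h+1}(s)$ also has a zero in each of the strips $x_l<\sigma<x_{l+1}$, $1\leq l\leq h$. We take the real parts of these zeros as the new $\beta_1,\ldots,\beta_h$, and set $\beta_{h+1}=b$.\qed

\end{document}
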